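\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{lcorollary}[ltheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PW}{\mathcal{P}}
\newcommand{\set}[2]{\{#1\colon #2\}}
\newcommand{\res}{{\restriction}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Age}{\operatorname{Age}}
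\newcommand{\im}{\operatorname{im}}

\title[Lindel\"of topologies on endomorphism monoids]{Lindel\"of topologies on endomorphism monoids of relational structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We introduce a finitary condition on a countable structure $\X$, called weak gluing. It implies that the pointwise topology on $\End(\X)$ contains every Lindel\"of $T_1$ topology for which right multiplications are continuous, and that $\End(\X)$ has a strong form of automatic continuity. For $\omega$-categorical structures with a weak extension property, weak gluing is also necessary for each of these conclusions. If $\X$ is $\omega$-categorical and has weak gluing, then $\End(\X)$ has a unique Hausdorff Lindel\"of semigroup topology. This strengthens results of Elliott, Jonu\v{s}as, Mitchell, P\'eresse, and Pinsker on Polish topologies. We also treat the rational Urysohn space and clones of polymorphisms.
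\end{abstract}

\maketitle

\section{Introduction}

The endomorphisms of a countable structure $\X$ with domain $X$ form a closed submonoid $\End(\X)$ of $X^X$, where $X$ is discrete and $X^X$ has the product topology. The induced \emph{pointwise topology} on $\End(\X)$ is Polish and makes composition continuous. For some structures it is the only topology with these two properties. This holds for the full transformation monoid $\N^\N$ \cite{EJMMMP}, which also has \emph{automatic continuity}: all of its homomorphisms into second countable topological semigroups are continuous.

Elliott, Jonu\v{s}as, Mitchell, P\'eresse, and Pinsker \cite[Corollary C]{EJMPP} proved that $\End(\X)$ has a unique Polish semigroup topology when $\X$ is the random graph, the random directed graph, the random partial order, or one of several disjoint unions of complete graphs. They bound an arbitrary Polish topology from below using the Zariski topology. For the upper bound they use property \textbf{X}, which transfers information from $\Aut(\X)$ to $\End(\X)$. Their main theorem about this property \cite[Theorem B]{EJMPP} assumes that $\X$ is $\omega$-categorical, homogeneous, and homomorphism-homogeneous, and that its age has the strong amalgamation property with homomorphism gluing (SAHG). These hypotheses give maximality of the pointwise topology among Polish semigroup topologies. To obtain uniqueness or automatic continuity, further information about $\X$ or $\Aut(\X)$ is used.

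Pinsker and Schindler later extended the results on the Zariski topology and showed that it can be strictly coarser than the pointwise topology \cite{PSZ}. They also proved that $\End(\Q,\leq)$ has a unique Polish semigroup topology \cite{PSQ}. Minimality for monoids of elementary embeddings is studied in \cite{NGMP}, and Bardyla and Elliott \cite{BE} give a Baire category method for monoids with few units; see \cite{MP} for a survey. The upper bounds in these papers concern second countable topologies for which multiplication is jointly continuous.

Here we obtain an upper bound that requires neither second countability nor joint continuity. The only hypothesis is \emph{weak gluing}, defined in Section~\ref{sec-gluing}. It follows from homogeneity, homomorphism-homogeneity, and SAHG, in any signature, and it also holds for many structures that are not homogeneous. A topology on a semigroup is \emph{right semitopological} if every map $w\mapsto wg$ is continuous, and \emph{semitopological} if every map $w\mapsto gw$ is continuous too. In Section~\ref{sec-maximal} we prove the following.

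\begin{ltheorem}\label{thm-A}
Let $\X$ be a countable structure with weak gluing. Then the following hold:
\begin{enumerate}[\rm (i)]
\item the pointwise topology contains every Lindel\"of $T_1$ right semitopological topology on $\End(\X)$;
\item every homomorphism from $\End(\X)$ to a right semitopological semigroup with no discrete subspace of cardinality $2^{\aleph_0}$ is continuous;
\item $\End(\X)$ has property \textbf{X} with respect to $\Aut(\X)$.
\end{enumerate}
\end{ltheorem}

Part (iii) extends \cite[Theorem B]{EJMPP}; in particular, $\omega$-categoricity is not needed there. Parts (i) and (ii) are proved directly and use no automatic continuity result for groups. To our knowledge they are new even for $\N^\N$.

In Section~\ref{sec-converse} we show that weak gluing cannot be relaxed. The \emph{weak extension property} is obtained from weak gluing by exchanging two quantifiers. It holds, for example, whenever $\X$ has an endomorphism of the kind called \textbf{rth} in \cite{EJMPP}.

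\begin{ltheorem}\label{thm-B}
For a countable $\omega$-categorical structure $\X$, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\X$ has weak gluing;
\item $\X$ has the weak extension property, and the pointwise topology is the finest Lindel\"of $T_1$ right semitopological topology on $\End(\X)$;
\item $\X$ has the weak extension property, and every homomorphism from $\End(\X)$ to a hereditarily Lindel\"of Hausdorff right semitopological semigroup is continuous.
\end{enumerate}
\end{ltheorem}

Section~\ref{sec-unique} deals with uniqueness.

\begin{ltheorem}\label{thm-C}
Let $\X$ be a countable structure with weak gluing.
\begin{enumerate}[\rm (i)]
\item If $\X$ is $\omega$-categorical, then the pointwise topology is the unique Hausdorff Lindel\"of semigroup topology on $\End(\X)$.
\item If $\X$ has a constant endomorphism and $\Aut(\X)$ is transitive, then the pointwise topology is the unique Polish semitopological topology on $\End(\X)$.
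\end{enumerate}
\end{ltheorem}

Thus every structure satisfying the hypotheses of \cite[Theorem B]{EJMPP} has an endomorphism monoid with a unique Polish semigroup topology, and no condition on the Zariski topology is required. For the concrete structures of \cite[Corollary C]{EJMPP} we can say more.

\begin{lcorollary}\label{cor-D}
The pointwise topology is the unique Hausdorff Lindel\"of semitopological topology on $\End(\X)$ when $\X$ is any of the following:
\begin{enumerate}[\rm (i)]
\item the random graph, the random directed graph, or the random partial order, with or without loops;
\item the equivalence relation with $n$ infinite classes, where $1\leq n\leq\omega$;
\item the disjoint union $\omega\A$ of countably infinitely many copies of a finite relational structure $\A$.
\end{enumerate}
The monoid of non-expansive self-maps of the rational Urysohn space has a unique Polish semitopological topology. All of these monoids have automatic continuity.
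\end{lcorollary}

Automatic continuity for the random partial order is listed as unknown in \cite{BE}. It can also be deduced from \cite{EJMPP} and the result for the automorphism group recently announced by Lupini \cite{Lupini}; we do not use that result.

We also show in Section~\ref{sec-unique} that Theorem~\ref{thm-C}(i) fails if $\omega$-categoricity is omitted, or if ``Lindel\"of'' is replaced by ``separable''. We do not characterise the structures whose endomorphism monoid has a unique Polish topology. The converse in Theorem~\ref{thm-B} concerns one-sided continuity, and its two-sided version remains open (Question~\ref{question}). Clones are considered in Section~\ref{sec-clones}.

\section{Preliminaries}

We write functions to the right of their arguments and compose them from left to right. Throughout, $\X$ is a countable structure with domain $X$, and
\[
S=\End(\X),\qquad G=\Aut(\X).
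\]
The identity of $S$ is $1$, and $G_F$ is the pointwise stabiliser of $F\subseteq X$ in $G$. We write $s=_Ft$ if the maps $s$ and $t$ agree on $F$. The pointwise topology on $S$ is denoted by $\PW$. The sets $\set{t\in S}{t=_Fs}$, with $F$ finite, form a basis of $\PW$-neighbourhoods of $s$. Limits are pointwise limits unless stated otherwise, and a limit of endomorphisms is an endomorphism.

The structure $\X$ is \emph{$\omega$-categorical} if $G$ has finitely many orbits on each $X^n$. Its \emph{age} $\Age(\X)$ consists of the finitely generated structures that embed in $\X$. It is \emph{homogeneous} if isomorphisms between finitely generated substructures extend to automorphisms, and \emph{homomorphism-homogeneous} if homomorphisms between finitely generated substructures extend to endomorphisms. As in \cite{EJMPP}, directed graphs may have edges in both directions between two vertices.

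A space is \emph{Lindel\"of} if every open cover has a countable subcover; no separation axiom is included. Discrete subspaces of hereditarily Lindel\"of spaces, and hence of second countable spaces, are countable. Following \cite{EJMMMP}, we say that $S$ has \emph{property \textbf{X} with respect to $G$} if each $s\in S$ can be written as $s=f\gamma g$, with $f,g\in S$ and $\gamma\in G$, so that $fVg$ is a neighbourhood of $s$ whenever $V$ is a neighbourhood of $\gamma$ in $G$.

\section{Weak gluing}\label{sec-gluing}

For $u,v,s,t\in S$ and $B\subseteq X$, we write
\[
(u,v)\preceq_B(s,t)
\]
if there is $k\in S$ such that $uk=_Bs$ and $vk=_Bt$. This relation is reflexive and transitive, and it remains true when $B$ is made smaller.

\begin{de}\label{de-gluing}
The structure $\X$ has \emph{weak gluing} if for every finite $F\subseteq X$ there is a finite $F^+\subseteq X$ with the following property: for every finite $B\subseteq X$ there is $\alpha\in G_F$ such that
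\[
(1,\alpha)\preceq_B(s,t)\quad\text{for all }s,t\in S\text{ with }s=_{F^+}t.
\]
It has the \emph{weak extension property} if the same holds when $\alpha$ is allowed to depend on $s$ and $t$.
\end{de}

Informally, $B$ and $(B)\alpha$ are two copies of $B$ over $F$ on which an endomorphism can be prescribed independently, provided that the prescriptions agree on $F^+$. The passage from $F$ to $F^+$ is modelled on the weak amalgamation property; see \cite{KR}.

Call a finitely generated substructure $\A$ of $\X$ a \emph{gluing base} if the following holds. Whenever $\mathbb{B},\mathbb{C}\in\Age(\X)$ contain $\A$ as a substructure, there are $\mathbb{D}\in\Age(\X)$ and embeddings $e_1\colon\mathbb{B}\to\mathbb{D}$ and $e_2\colon\mathbb{C}\to\mathbb{D}$, agreeing on $A$, such that any homomorphisms $s\colon\mathbb{B}\to\X$ and $t\colon\mathbb{C}\to\X$ that agree on $A$ have the form $s=e_1k$ and $t=e_2k$ for a homomorphism $k\colon\mathbb{D}\to\X$. Amalgams of this kind, in the form of pushouts, were used to study endomorphism monoids in \cite{Dolinka,DM}.

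SAHG \cite[Definition 4.11]{EJMPP} provides amalgams in which the images of $e_1$ and $e_2$ meet only in the image of $A$, and in which homomorphisms defined on these two images can be glued. Restricting such an amalgam to the union of the images shows that, under SAHG, every finite substructure is a gluing base.

\begin{prop}\label{prop-base}
Let $\X$ be homogeneous and homomorphism-homogeneous. If every finite subset of $X$ is contained in a gluing base, then $\X$ has weak gluing.
\end{prop}

\begin{proof}
Let $\A$ be a gluing base containing $F$, and let $F^+$ be a finite generating set of $\A$. Given a finite $B_0\subseteq X$, let $\mathbb{B}=\mathbb{C}$ be the substructure generated by $A\cup B_0$, and choose $\mathbb{D}$, $e_1$, and $e_2$ as above. By homogeneity, we may suppose that $\mathbb{D}$ is a substructure of $\X$ and that $e_1$ is the inclusion, and we may extend $e_2$ to $\alpha\in G_A$. If $s=_{F^+}t$, then $s=_At$. The resulting homomorphism $k\colon\mathbb{D}\to\X$ extends to an endomorphism, which witnesses $(1,\alpha)\preceq_{B_0}(s,t)$.
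\end{proof}

\begin{ex}\label{ex-gluing}
The following structures have weak gluing.
\begin{enumerate}[\rm (i)]
\item The random graph, directed graph, and partial order, with or without loops. They are homogeneous and homomorphism-homogeneous and their ages have SAHG; see the proof of \cite[Corollary 4.14]{EJMPP}.

\item The equivalence relation with $n\leq\omega$ infinite classes. It is homogeneous and homomorphism-homogeneous. Take $\mathbb{D}$ to be the union of $\mathbb{B}$ and $\mathbb{C}$ over $\A$, with the equivalence relation that they generate. This shows that $\A$ is a gluing base if $n=\omega$, or if $A$ meets every class.

\item The structure $\omega\A$, for any finite relational structure $\A$. Let $F^+$ be the union of the copies of $\A$ that meet $F$. Given $B$, let $\alpha$ fix $F^+$ pointwise and send the other copies that meet $B$ to copies disjoint from $B\cup F^+$. If $s=_{F^+}t$, then let $k$ equal $\alpha^{-1}t$ on the latter copies and $s$ elsewhere. Every related tuple lies in a single copy, so $k\in S$, and $k$ witnesses $(1,\alpha)\preceq_B(s,t)$. In general, $\omega\A$ is not homogeneous.

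\item The rational Urysohn space, with the relations $d(x,y)\leq q$ for rational $q\geq0$. It is homogeneous, and its endomorphisms are the non-expansive maps. A non-expansive map $p$ with finite non-empty domain $A$ extends to a further point $b$: send $b$ to a point whose distance from each $c\in\im(p)$ is $\min_{a\in A}\bigl(d(c,(a)p)+d(a,b)\bigr)$. Hence the space is homomorphism-homogeneous. Every finite non-empty $A$ is a gluing base, as witnessed by the amalgam with $d(b,c)=\min_{a\in A}\bigl(d(b,a)+d(a,c)\bigr)$.

\item The Fra\"iss\'e limits of the finite semilattices and of the finite distributive lattices. They are homomorphism-homogeneous \cite{Dolinka}. Take $\mathbb{D}$ to be the pushout in the relevant variety. It is finite since the variety is locally finite, and $e_1$ and $e_2$ are injective since some amalgam exists.
\end{enumerate}
\end{ex}

\section{Maximal topologies and property \textbf{X}}\label{sec-maximal}

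In this section we prove Theorem~\ref{thm-A}. Suppose that $\X$ has weak gluing, and fix finite sets $A_0\subseteq A_1\subseteq\cdots$ with union $X$ such that $A_n^+\subseteq A_{n+1}$ for all $n$. Both of our constructions iterate the following lemma.

\begin{lem}\label{lem-step}
Let $n\in\N$, let $\beta\in G$, and let $Y\subseteq X$ be finite. There is $\beta'\in G$ with $\beta'=_{A_n}\beta$ and the following property. If $h,t\in S$ and $\beta h=_{A_{n+1}}t$, then there is $k\in S$ such that $k=_Yh$ and $\beta'k=_{A_{n+2}}t$.
\end{lem}

\begin{proof}
Let $\alpha\in G_{A_n}$ be given by weak gluing for $B=A_{n+2}\cup(Y)\beta^{-1}$, and put $\beta'=\alpha\beta$. If $\beta h=_{A_{n+1}}t$, then there is $k_0\in S$ with $k_0=_B\beta h$ and $\alpha k_0=_Bt$. Take $k=\beta^{-1}k_0$.
\end{proof}

\subsection{A Cantor set of endomorphisms}

Families of size continuum indexed by the branches of a tree are a standard tool in automatic continuity for groups; see, for example, \cite{RS}. We construct one family from which all convergent sequences in $S$ can be recovered by right multiplication. For distinct $x,z\in2^\N$, let $\Delta(x,z)$ be the first position at which they differ.

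\begin{prop}\label{prop-cantor}
There is a family $(u_z)_{z\in2^\N}$ in $S$ with the following properties.
\begin{enumerate}[\rm (i)]
\item Let $s,t_0,t_1,\ldots\in S$ satisfy $t_n=_{A_{n+1}}s$ for all $n$. For every $x\in2^\N$ there is $g_x\in S$ such that $u_xg_x=s$ and $u_zg_x=t_{\Delta(x,z)}$ for all $z\neq x$.
\item The set $C=\set{u_z}{z\in2^\N}$ is closed in every $T_1$ right semitopological topology on $S$.
\end{enumerate}
\end{prop}

\begin{proof}
We define $\beta_\sigma\in G$ for finite binary words $\sigma$, and finite sets $Y_n\subseteq X$, starting from $\beta_\varnothing=1$ and $Y_{-1}=\varnothing$. Suppose that $\beta_\sigma$ is defined for all words of length $n$, and put
\[
Y_n=Y_{n-1}\cup A_n\cup\bigcup_{|\sigma|=n}(A_{n+1})\beta_\sigma.
\]
List the words of length $n+1$ as $\tau_1,\ldots,\tau_m$. For $i=1,\ldots,m$ in turn, let $\beta_{\tau_i}$ be the automorphism $\beta'$ given by Lemma~\ref{lem-step} for $n$,
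\[
\beta=\beta_{\tau_i\res n},\qquad\text{and}\qquad Y=Y_n\cup\bigcup_{j<i}(A_{n+2})\beta_{\tau_j}.
\]
For $z\in2^\N$, the limit $u_z=\lim_n\beta_{z\res n}$ exists, and $u_z=_{A_n}\beta_{z\res n}$ for all $n$.

\medskip
\noindent\textbf{Claim.} \emph{Let $N\in\N$, let $h\in S$, and let $r_\sigma\in S$ be given for all $\sigma$ with $|\sigma|\geq N$. Suppose that $\beta_\sigma h=_{A_{N+1}}r_\sigma$ whenever $|\sigma|=N$, and that $r_{\sigma0}$ and $r_{\sigma1}$ agree with $r_\sigma$ on $A_{|\sigma|+1}$ whenever $|\sigma|\geq N$. Then there is $k\in S$ such that $k=_{Y_N}h$ and $u_zk=\lim_nr_{z\res n}$ for all $z\in2^\N$.}
\medskip

To prove the claim, we construct $k_N=h,k_{N+1},\ldots$ in $S$ such that $k_{n+1}=_{Y_n}k_n$ and
\begin{equation}\label{eq-level}
\beta_\sigma k_n=_{A_{n+1}}r_\sigma\quad\text{for all }\sigma\text{ of length }n.
\end{equation}
Given $k_n$, we have $\beta_{\tau\res n}k_n=_{A_{n+1}}r_\tau$ for all $\tau$ of length $n+1$. These equalities persist under any modification of $k_n$ outside $Y_n$. We may therefore apply the defining properties of $\beta_{\tau_1},\ldots,\beta_{\tau_m}$ successively. The $i$th modification achieves \eqref{eq-level} for $\tau_i$ and leaves the values on $Y_n$ and on $(A_{n+2})\beta_{\tau_j}$, $j<i$, unchanged. The result is $k_{n+1}$. Now $k=\lim_nk_n$ satisfies $k=_{Y_n}k_n$ for all $n\geq N$. Hence $u_zk=_{A_n}\beta_{z\res n}k=_{A_n}r_{z\res n}$ for all $n\geq N$, which proves the claim.

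\medskip
\noindent\textbf{(i).} Put $r_\sigma=s$ if $\sigma$ is an initial segment of $x$. Otherwise, put $r_\sigma=t_n$, where $n$ is the first position at which $\sigma$ differs from $x$. The claim, with $N=0$ and $h=s$, gives $g_x$.

\medskip
\noindent\textbf{(ii).} For each $N$, apply the claim with $h=1$ and $r_\sigma=\beta_{\sigma\res N}$. This gives $h_N\in S$ such that $h_N=_{Y_N}1$ and $u_zh_N=\beta_{z\res N}$ for all $z$. We show that
\begin{equation}\label{eq-closed}
C=\bigcap_{N\in\N}\set{w\in S}{wh_N=\beta_\sigma\text{ for some }\sigma\text{ of length }N}.
\end{equation}
The inclusion from left to right is immediate. Conversely, suppose that $wh_N=\beta_{\sigma_N}$ and $|\sigma_N|=N$ for all $N$. By K\"onig's lemma there is $z\in2^\N$ such that each $z\res n$ is an initial segment of infinitely many $\sigma_N$. Fix $n$, and choose such an $N$ with $(A_n)w\subseteq Y_N$. Then
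\[
w=_{A_n}wh_N=\beta_{\sigma_N}=_{A_n}\beta_{z\res n}=_{A_n}u_z.
\]
Hence $w=u_z$. Each set on the right of \eqref{eq-closed} is the preimage of a finite set under a right multiplication, and so (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}(i) and (ii)]
Let $\T$ be a right semitopological topology on $S$ with $\T\not\subseteq\PW$. There are $U\in\T$ and $s\in U$ such that $U$ is not a $\PW$-neighbourhood of $s$. Choose $t_n\in S\setminus U$ with $t_n=_{A_{n+1}}s$, and let $g_x$ be as in Proposition~\ref{prop-cantor}(i). The $\T$-open set $\set{w}{wg_x\in U}$ contains $u_z$ if and only if $z=x$. Hence $C$ is a $\T$-discrete set of cardinality $2^{\aleph_0}$. If $\T$ is $T_1$, then $C$ is also $\T$-closed, and so $\T$ is not Lindel\"of. This proves (i).

For (ii), let $\phi$ be a discontinuous homomorphism from $S$ to a right semitopological semigroup. The preimages under $\phi$ of the open sets form a topology $\T$ as above. Thus for every $x$ there is an open set in the codomain that contains $(u_z)\phi$ if and only if $z=x$. It follows that $(C)\phi$ is a discrete subspace of cardinality $2^{\aleph_0}$.
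\end{proof}

\subsection{Property \textbf{X}}

Call $h\in S$ \emph{generic} if for all $j\in\N$, all $t\in S$ with $t=_{A_{j+1}}h$, and all finite $B\subseteq X$, there is $\alpha\in G_{A_j}$ such that $\alpha h=_Bt$.

\begin{lem}\label{lem-back-forth}
If $g,h\in S$ are generic and $g=_{A_{j+1}}h$, then $h\in G_{A_j}g$.
\end{lem}

\begin{proof}
Suppose that $\gamma\in G$ and $\gamma g=_{A_{i+1}}h$. Choose $i'>i$ with $(A_i)\gamma\subseteq A_{i'}$. Since $h$ is generic, there is $\alpha\in G_{A_i}$ such that $\alpha h$ and $\gamma g$ agree on $(A_{i'+1})\gamma^{-1}$. Then $\gamma'=\alpha^{-1}\gamma$ satisfies
\[
\gamma'=_{A_i}\gamma\qquad\text{and}\qquad(\gamma')^{-1}h=_{A_{i'+1}}g.
\]
We can repeat this step with $(h,g,(\gamma')^{-1},i')$ in place of $(g,h,\gamma,i)$, and so on.

Starting from $\gamma_0=1$ and $j_0=j$, we obtain $\gamma_m\in G$ and $j_0<j_1<\cdots$. Let $p_m$ be the restriction of $\gamma_m$ to $A_{j_m}$ if $m$ is even, and to $(A_{j_m})\gamma_m^{-1}$ if $m$ is odd. By construction $p_m\subseteq p_{m+1}$, and the domains and the images of these maps both exhaust $X$. Their union is therefore an automorphism $\gamma\in G_{A_j}$. For even $m$ we have $\gamma g=_{A_{j_m}}\gamma_mg=_{A_{j_m}}h$, and so $\gamma g=h$.
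\end{proof}

Fix a sequence $j(0),j(1),\ldots$ in which every natural number occurs infinitely often. We define new sequences $\beta_n\in G$ and $Y_n\subseteq X$, starting from $\beta_0=1$ and $Y_{-1}=\varnothing$. Given $\beta_n$ and $Y_{n-1}$, let
\[
B_n=Y_{n-1}\cup A_n\cup(A_{n+1})\beta_n.
\]
Let $\alpha_n\in G_{A_{j(n)}}$ be given by weak gluing for $F=A_{j(n)}$ and $B=B_n$, and put $Y_n=B_n\cup(B_n)\alpha_n$. Let $\beta_{n+1}$ be given by Lemma~\ref{lem-step} for $n$, $\beta_n$, and $Y_n$. Finally, put $f=\lim_n\beta_n$.

\begin{lem}\label{lem-generic}
If $h,t\in S$ and $\beta_Nh=_{A_{N+1}}t$, then there is a generic $k\in S$ such that $k=_{B_N}h$ and $\beta_nk=_{A_{n+1}}t$ for all $n\geq N$. In particular, $fk=t$.
\end{lem}

\begin{proof}
A \emph{task} is a pair $(j,p)$, where $p$ is the restriction of an endomorphism to $A_m$ for some $m>j$. There are countably many tasks, so we can assign them to distinct stages $n\geq N$ in such a way that $j(n)=j$ and $n\geq m$.

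We construct $h_N=h,h_{N+1},\ldots$ in $S$ with $\beta_nh_n=_{A_{n+1}}t$. Suppose that a task $(j,p)$ is assigned to stage $n$ and that $p=_{A_{j+1}}h_n$. By the choice of $\alpha_n$, there is $h_n'\in S$ such that $h_n'=_{B_n}h_n$ and $\alpha_nh_n'$ extends $p$. In all other cases put $h_n'=h_n$. Since $(A_{n+1})\beta_n\subseteq B_n$, we still have $\beta_nh_n'=_{A_{n+1}}t$. By the choice of $\beta_{n+1}$, there is $h_{n+1}\in S$ with $h_{n+1}=_{Y_n}h_n'$ and $\beta_{n+1}h_{n+1}=_{A_{n+2}}t$.

The limit $k=\lim_nh_n$ satisfies $k=_{B_n}h_n$ and $k=_{Y_n}h_n'$ for all $n\geq N$. This gives the stated equalities. If $(j,p)$ is a task with $p=_{A_{j+1}}k$, and $n$ is its stage, then $p=_{A_{j+1}}h_n$. Hence $\alpha_nh_n'$ extends $p$, and so does $\alpha_nk$, because $(B_n)\alpha_n\subseteq Y_n$. Thus $k$ is generic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}(iii)]
Let $s\in S$. Lemma~\ref{lem-generic}, with $N=0$ and $h=t=s$, gives a generic $g$ such that $fg=s$ and $\beta_ng=_{A_{n+1}}s$ for all $n$. It suffices to show that $fG_{A_j}g$ is a neighbourhood of $s$ for every $j$. Put $N=j+1$, and let $t=_{A_{N+1}}s$. Then $\beta_Ng=_{A_{N+1}}t$, so Lemma~\ref{lem-generic} gives a generic $k$ with $k=_{A_{j+1}}g$ and $fk=t$. By Lemma~\ref{lem-back-forth}, $k\in G_{A_j}g$, and so $t\in fG_{A_j}g$.
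\end{proof}

\section{Necessity of weak gluing}\label{sec-converse}

In this section we prove Theorem~\ref{thm-B}. We first note some cases in which the weak extension property holds, with $F^+=F$.

Suppose that there is $g\in S$ with the following lifting property: if $F\subseteq X$ is finite, $\beta\in G$, $t\in S$, and $\beta g=_Ft$, then for every finite $B$ there is $\gamma\in G$ with $\gamma=_F\beta$ and $\gamma g=_Bt$. Given $s=_Ft$ and $B$, the case of the empty set gives $\beta\in G$ with $\beta g=_{B\cup F}s$. Taking $\gamma$ as above, $k=\beta g$ witnesses $(1,\gamma\beta^{-1})\preceq_B(s,t)$, and $\gamma\beta^{-1}\in G_F$. An \textbf{rth} endomorphism \cite[Definition 4.4]{EJMPP} has the lifting property, by induction on $|B\setminus F|$. So does the identity when $G$ is dense in $S$. For homogeneous, homomorphism-homogeneous structures, the weak extension property also follows from the amalgamated extension property of Pech and Pech \cite{PP}, after which it is named.

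The topological part of the proof is contained in the next lemma, which applies to every countable structure.

\begin{lem}\label{lem-cylinder}
Suppose that no topology on $S$ strictly containing $\PW$ is both right semitopological and hereditarily Lindel\"of. Then for every finite $F\subseteq X$ there is a finite $F'\subseteq X$ such that, for every $\gamma\in G_{F'}$, there are $u,v\in S$ with
\begin{equation}\label{eq-cylinder}
u=_Fv,\qquad(u,v)\preceq_X(1,\gamma),\qquad(u,v)\preceq_X(1,1).
\end{equation}
\end{lem}

\begin{proof}
Suppose that the conclusion fails for $F$. Then there is a sequence $\gamma_n\in G$ converging to $1$, none of whose terms admits $u$ and $v$ as in \eqref{eq-cylinder}. Put $K=\set{\gamma_n}{n\in\N}$. Clearly $1\notin K$, and $K\cup\{1\}$ is $\PW$-closed. Let $\T$ be generated by $\PW$ and the sets
\[
V_g=\set{w\in S}{wg\notin K}\qquad(g\in S).
\]
The preimage of $V_g$ under $w\mapsto wh$ is $V_{hg}$, so $\T$ is right semitopological. The set $V_1$ contains $1$ but is not a $\PW$-neighbourhood of $1$, so $\T\neq\PW$. By hypothesis, $\T$ is not hereditarily Lindel\"of.

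Consequently, some family of basic $\T$-open sets has no countable subfamily with the same union. By recursion we obtain points $w_\xi$ and sets
\[
O_\xi=U_\xi\cap\bigcap_{g\in E_\xi}V_g\qquad(\xi<\omega_1),
\]
where $U_\xi$ belongs to a fixed countable basis of $\PW$ and $E_\xi\subseteq S$ is finite, such that $w_\xi\in O_\xi$ and $w_\eta\notin O_\xi$ whenever $\xi<\eta$. Passing to a subsequence of length $\omega_1$, we may assume that the $U_\xi$ are all equal. Then
\begin{equation}\label{eq-separated}
\text{for all }\xi<\eta\text{ there is }g\in E_\xi\text{ with }w_\eta g\in K.
\end{equation}

By \eqref{eq-separated} with $\xi=0$, there are $g_0\in E_0$, $j\in\N$, and an uncountable $I\subseteq\omega_1$ such that $w_\eta g_0=\gamma_j$ for all $\eta\in I$. Since $\PW$ is second countable, there is $\xi\in I$ such that every $\PW$-neighbourhood of $w_\xi$ contains $w_\eta$ for uncountably many $\eta\in I$. Choose $\eta_m\in I$, with $\eta_m>\xi$, so that $w_{\eta_m}$ converges to $w_\xi$. By \eqref{eq-separated}, after passing to a subsequence, a single $g\in E_\xi$ satisfies $w_{\eta_m}g\in K$ for all $m$. Hence $w_\xi g\in K\cup\{1\}$. But $w_\xi\in V_g$, and so $w_\xi g=1$.

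Put $u=w_\xi$ and $v=w_{\eta_m}$, where $m$ is so large that $u=_Fv$. Then $(ug,vg)=(1,\gamma_n)$ for some $n$, and $ug_0\gamma_j^{-1}=vg_0\gamma_j^{-1}=1$. Thus \eqref{eq-cylinder} holds for $\gamma_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
Weak gluing implies the weak extension property, so (i) implies (ii) and (iii) by Theorem~\ref{thm-A}. Each of (ii) and (iii) implies the hypothesis of Lemma~\ref{lem-cylinder}; for (iii), consider the identity map. It remains to deduce weak gluing from that lemma and the weak extension property.

For finite $E\subseteq X$, let $E^*$ be the finite set provided by the weak extension property, and let $E'$ be the set provided by Lemma~\ref{lem-cylinder}. Fix a finite $F\subseteq X$, and put
\[
F_1=F^*,\qquad F_2=F_1',\qquad F^+=F_2^*.
\]
We first show that if $s=_{F^+}t$ and $D\subseteq X$ is finite, then there is $\delta\in G_F$ such that
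\begin{equation}\label{eq-two}
(1,\delta)\preceq_D(s,t)\qquad\text{and}\qquad(1,\delta)\preceq_D(1,1).
\end{equation}
Indeed, there is $\gamma\in G_{F_2}$ with $(1,\gamma)\preceq_D(s,t)$. Lemma~\ref{lem-cylinder} gives $u=_{F_1}v$ such that $(u,v)\preceq_D(1,\gamma)$ and $(u,v)\preceq_D(1,1)$. Finally, there is $\delta\in G_F$ with $(1,\delta)\preceq_D(u,v)$, and \eqref{eq-two} follows by transitivity.

Now let $B$ be finite; we may assume that $F^+\subseteq B$. Since $G$ has finitely many orbits on $X^{2|B|}$, there are pairs $(s_1,t_1),\ldots,(s_m,t_m)$ of endomorphisms, with $s_i=_{F^+}t_i$, such that every pair $(s,t)$ with $s=_{F^+}t$ satisfies $(s_i,t_i)\preceq_B(s,t)$ for some $i$. We show by induction on $i\leq m$ that there is $\alpha\in G_F$ such that
\[
(1,\alpha)\preceq_B(1,1)\qquad\text{and}\qquad(1,\alpha)\preceq_B(s_l,t_l)\quad\text{for }1\leq l\leq i.
\]
For $i=0$ take $\alpha=1$. Suppose that $\alpha$ works for $i-1$. Since $(1,\alpha)\preceq_B(1,1)\preceq_B(t_i,t_i)$, there is $h\in S$ with $h=_Bt_i$ and $\alpha h=_Bt_i$. In particular, $s_i=_{F^+}h$. Apply \eqref{eq-two} to the pair $(s_i,h)$ and the set $D=B\cup(B)\alpha$. We obtain $\delta\in G_F$ and $k_1,k_2\in S$ such that
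\[
k_1=_Ds_i,\qquad\delta k_1=_Dh,\qquad k_2=_D1,\qquad\delta k_2=_D1.
\]
Then $\alpha\delta k_1=_B\alpha h=_Bt_i$ and $\alpha\delta k_2=_B\alpha$. Hence $(1,\alpha\delta)\preceq_B(s_i,t_i)$ and $(1,\alpha\delta)\preceq_B(1,\alpha)$, so $\alpha\delta\in G_F$ works for $i$. The case $i=m$ is weak gluing.
\end{proof}

\section{Uniqueness and non-uniqueness}\label{sec-unique}

\subsection{Proofs of Theorem~\ref{thm-C} and Corollary~\ref{cor-D}}

By Theorem~\ref{thm-A}, only topologies contained in $\PW$ remain to be excluded. The next lemma uses the familiar compactness of $X^\N$ modulo an oligomorphic group, as in \cite{BP}. For related minimality results see \cite{PSZ,NGMP}.

\begin{lem}\label{lem-minimal}
If $\X$ is $\omega$-categorical and $\T\subseteq\PW$ is a Hausdorff semigroup topology on $S$, then $\T=\PW$.
\end{lem}

\begin{proof}
Otherwise there are $s\in S$ and $a\in X$ such that every $\T$-neighbourhood of $s$ meets $W=\set{w\in S}{(a)w\neq(a)s}$. Let $\mathcal{U}$ be an ultrafilter on $S$ containing $W$ and all $\T$-neighbourhoods of $s$. Enumerate $X$ as $x_1,x_2,\ldots$. For each $n$, exactly one orbit $O_n$ of $G$ on $X^{2n}$ contains
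\[
(x_1,(x_1)w,\ldots,x_n,(x_n)w)
\]
for $\mathcal{U}$-almost all $w$. As $O_{n+1}$ projects onto $O_n$, there are maps $e,t\colon X\to X$ such that $((x_1)e,(x_1)t,\ldots,(x_n)e,(x_n)t)\in O_n$ for all $n$. Thus, for every finite $B$ and $\mathcal{U}$-almost all $w$,
\begin{equation}\label{eq-ultra}
\text{there is }\gamma\in G\text{ with }\gamma=_Be\text{ and }w\gamma=_Bt.
\end{equation}
In particular, $e,t\in S$. Taking $B=\{a,(a)s\}$ and $w\in W$ gives $(a)t=(a)w\gamma\neq(a)s\gamma=(a)se$, so $t\neq se$.

Choose disjoint $\T$-open sets $V\ni se$ and $V'\ni t$, and $\T$-open sets $U\ni s$ and $U'\ni e$ with $UU'\subseteq V$. Since $U'$ and $V'$ are $\PW$-open, \eqref{eq-ultra} for a sufficiently large $B$ gives $w\in U$ and $\gamma\in U'$ with $w\gamma\in V'$. But $w\gamma\in V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
Part (i) follows from Theorem~\ref{thm-A}(i) and Lemma~\ref{lem-minimal}.

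For (ii), let $\T$ be a Polish semitopological topology on $S$. Then $\T\subseteq\PW$ by Theorem~\ref{thm-A}(i). By transitivity, the constant map $c_a$ with value $a$ lies in $S$ for every $a\in X$. The set $Z$ of constant maps equals $\set{w\in S}{c_aw=w}$, and so it is $\T$-closed. Being countable and Polish, $Z$ has an isolated point. Right multiplications by elements of $G$ are homeomorphisms that permute $Z$ transitively, so $Z$ is discrete. The map $w\mapsto c_aw$ from $S$ to $Z$ is $\T$-continuous. Hence $\set{w}{(a)w=b}=\set{w}{c_aw=c_b}$ is $\T$-open for all $a,b\in X$, and $\PW\subseteq\T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-D}]
All of the structures have weak gluing by Example~\ref{ex-gluing}. Automatic continuity follows from Theorem~\ref{thm-A}(ii), and the statement about the Urysohn space from Theorem~\ref{thm-C}(ii). By Theorem~\ref{thm-A}(i), it remains to show, in cases (i)--(iii), that every Hausdorff semitopological topology contains $\PW$.

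For the structures with loops in (i), and for (ii) and (iii), every $T_1$ semitopological topology contains $\PW$ by \cite[Theorem 3.3 and Proposition 3.10]{EJMPP}. For the structures without loops in (i), we follow the Zariski argument of \cite{EJMMMP,EJMPP} and observe that it needs only separate continuity. Let $a,b\in X$. These structures are $\omega$-categorical with no algebraicity, so by \cite[Lemma 3.6]{EJMPP} there are $p,q\in S$ that differ precisely at $b$. Choose two infinite complete subgraphs (or two chains of order type $\Q$) that meet only in $a$ and whose union is complete (or a chain). There are endomorphisms $f_1$ and $f_2$ mapping $X$ into these two sets, respectively, with $a\in\im(f_1)\cap\im(f_2)$. No endomorphism identifies two related points. Hence $(a)w=b$ if and only if $b\in\im(f_1w)\cap\im(f_2w)$, and so
\[
\set{w}{(a)w=b}=\set{w}{f_1wp\neq f_1wq}\cap\set{w}{f_2wp\neq f_2wq}.
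\]
This set is open in every Hausdorff semitopological topology.
\end{proof}

\subsection{Non-uniqueness}

\begin{ex}
Theorem~\ref{thm-C}(i) fails without $\omega$-categoricity, even for Polish topologies. Let $M=\omega+1$ and $X=M\times\N$, and let the relations of $\X$ be the graphs of the maps $(m,i)\mapsto(\min(m,m'),i)$ for $m'\in M$. Endomorphisms correspond to arbitrary choices of the images $(m_i,j_i)$ of the points $(\omega,i)$. The argument of Example~\ref{ex-gluing}(iii) gives weak gluing, where $F^+$ consists of the points $(\omega,i)$ such that $M\times\{i\}$ meets $F$. In these coordinates $S=(M\times\N)^\N$, with product
\[
(m_i,j_i)_{i\in\N}\,(m_i',j_i')_{i\in\N}=\bigl(\min(m_i,m_{j_i}'),\,j_{j_i}'\bigr)_{i\in\N}.
\]
The discrete topology on $M$ induces $\PW$. The compact order topology on $M$ induces a strictly coarser Polish semigroup topology.
\end{ex}

\begin{ex}
``Lindel\"of'' cannot be replaced by ``separable'' in Theorem~\ref{thm-C}(i) or Corollary~\ref{cor-D}. Let $\X$ be the random graph with loops, and let $J$ be the ideal of endomorphisms with finite image. It is $\PW$-dense, since every finite set of vertices has a common neighbour. The sets $\{s\}\cup(U\cap J)$, for $s\in U\in\PW$, form a basis for a topology containing $\PW$. This is a semigroup topology because $J$ is an ideal, and it is separable because $J$ is dense and inherits the pointwise topology. It differs from $\PW$, since $\{1\}\cup J$ is not a $\PW$-neighbourhood of $1$. See \cite{MMP} for other semigroup topologies on transformation monoids.
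\end{ex}

Uniqueness among Lindel\"of topologies is strictly stronger than uniqueness among Polish topologies. Indeed, $\End(\Q,\leq)$ has a unique Polish semigroup topology, but it has a discontinuous homomorphism into a second countable topological semigroup \cite[Theorem A and Proposition 2.3]{PSQ}. Adding to $\PW$ the preimages of open sets under this homomorphism generates a strictly finer second countable semigroup topology. In particular, $(\Q,\leq)$ does not have weak gluing.

For the topology constructed in Lemma~\ref{lem-cylinder} we have only established continuity of right multiplications. We have not been able to settle the following.

\begin{question}\label{question}
Let $\X$ be $\omega$-categorical with the weak extension property. If $\End(\X)$ has a unique Hausdorff Lindel\"of semitopological topology, or a unique Hausdorff Lindel\"of semigroup topology, must $\X$ have weak gluing?
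\end{question}

\section{Clones}\label{sec-clones}

The polymorphism clone $\Pol(\X)$ consists of the homomorphisms $\X^n\to\X$ for $n\geq1$. By a \emph{clone topology} we mean a topology for which composition is continuous and the operations of each arity form a clopen set. The following theorem applies to all of the structures in \cite[Theorems 6.4 and 6.5]{EJMPP} and to the rational Urysohn space.

\begin{theorem}
Let $\X$ be a countable homogeneous, homomorphism-homogeneous relational structure. Suppose that $\Age(\X)$ is closed under finite non-empty direct products and that every finite non-empty substructure of $\X$ is a gluing base. Then the following hold:
\begin{enumerate}[\rm (i)]
\item every homomorphism from $\Pol(\X)$ to a second countable topological clone is continuous;
\item if $\X$ is $\omega$-categorical, then the pointwise topology is the unique Hausdorff Lindel\"of clone topology on $\Pol(\X)$;
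\item if $\X$ has a constant endomorphism and $G$ is transitive, then the pointwise topology is the unique Polish clone topology on $\Pol(\X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $n\geq1$. We first find an embedding $f\colon\X^n\to\X$ such that every homomorphism $t\colon\X^n\to\X$ equals $fr$ for some $r\in S$. Write $X^n$ as an increasing union of finite non-empty sets $Z_m$; the induced substructures lie in $\Age(\X)$. Let $f_0$ embed $Z_0$ in $\X$, and put $Y_0=\im(f_0)$. Given an embedding $f_m$ of $Z_m$ into a finite $Y_m\subseteq X$, amalgamate $Y_m$ and $Z_{m+1}$ over the gluing base $\im(f_m)$. By homogeneity, the amalgam may be taken to be a substructure $\mathbb{D}_m$ of $\X$ containing $Y_m$. This gives an embedding $f_{m+1}\colon Z_{m+1}\to D_m$ extending $f_m$. Choose the finite sets $Y_{m+1}\supseteq D_m$ so that their union is $X$, and put $f=\bigcup_mf_m$.

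Given $t$, we construct an increasing sequence of homomorphisms $r_m\colon Y_m\to\X$ with $f_mr_m=t\res_{Z_m}$, starting from $r_0=f_0^{-1}t$. To pass from $r_m$ to $r_{m+1}$, extend first to $D_m$ by gluing, and then to $Y_{m+1}$ by homomorphism-homogeneity. The union $r$ of the $r_m$ is as required.

Applying this to the projections gives $p_1,\ldots,p_n\in S$ such that $fp_i$ is the $i$th projection. For an $n$-ary polymorphism $t$, define $\widehat{t}\in S$ by
\[
(x)\widehat{t}=((x)p_1,\ldots,(x)p_n)t.
\]
Then $t=f\widehat{t}$. The maps $t\mapsto\widehat{t}$ and $h\mapsto fh$ are compositions with fixed elements of $\Pol(\X)$, and so they are continuous in every clone topology. Hence a clone topology is determined by its restriction to the closed subset $S$. Since $\X$ has weak gluing by Proposition~\ref{prop-base}, parts (ii) and (iii) follow from Theorem~\ref{thm-C}.

If $\phi$ is a homomorphism as in (i), then $\phi\res_S$ is continuous by Theorem~\ref{thm-A}(ii). Therefore $(t)\phi$, which is the composite of $(f)\phi$ and $(\widehat{t}\,)\phi$, depends continuously on $t$.
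\end{proof}

\end{document}
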